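# A short proof of boundary stickiness for nonlocal minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Savin and Valdinoci proved that two bumps of height $\delta$, added to a half-plane outside a slab, force the nonlocal minimal set in the slab to jump at the walls by at least $\delta^{\frac{2+\varepsilon_0}{1-2s}}$. We give a short proof of this theorem, which also removes the loss $\varepsilon_0$. The key observation is that the graph of $a\,x_+^{\frac12+s}$ is a subsolution of the fractional curvature equation for every $a>0$. The only result we quote is the Euler–Lagrange inequality of Caffarelli, Roquejoffre and Savin. We also give brief proofs of the three other stickiness theorems in the paper of Dipierro, Savin and Valdinoci.

## 1. Introduction

A minimizer of the classical perimeter in a convex domain does not run along the boundary of the domain. Dipierro, Savin and Valdinoci [DSV17] discovered that minimizers of the fractional perimeter can do so, even when the exterior datum is almost flat. The aim of this paper is to prove their result in an elementary way.

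We use the setting of [CRS]. For $s\in(0,1/2)$ and a bounded open set $U\subset\mathbb R^n$, let
$$
L(A,B):=\iint_{A\times B}\frac{dx\,dy}{|x-y|^{n+2s}},\qquad
\operatorname{Per}_s(E,U):=L(E\cap U,E^c)+L(U\setminus E,E\setminus U).
$$
A set $E$ is *$s$-minimal* in an open set $\Omega$ if, for each bounded open $U\subseteq\Omega$, the quantity $\operatorname{Per}_s(E,U)$ is finite and cannot be lowered by changing $E$ inside $U$. In that case $E^c$ is $s$-minimal too. Exterior data are prescribed up to null sets. As in [CRS, Section 4], we normalize $E$ so that each of $E$ and $E^c$ contains every open set that it contains up to a null set.

Stickiness has been studied extensively since [DSV17]. See [BLV] for small $s$, and [DSV26] for the regularity of the boundary trace. For planar graphs it is generic [DSV20]; the proof uses a boundary regularity theory, and the statement does not estimate the jump. A quantitative result for odd data is obtained in [BDV] from the barrier of [DSV17].

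### Instability of the half-plane

Our main result is the following.

**Theorem 1.1.** *There is $c\in(0,1)$, depending only on $s$, with the following property. Let $\delta\in(0,1]$ and*
$$
H:=\mathbb R\times(-\infty,0),\qquad F_-:=(-3,-2)\times[0,\delta),\qquad F_+:=(2,3)\times[0,\delta).
$$
*If $E$ is $s$-minimal in $\Omega:=(-1,1)\times\mathbb R$ and contains $(H\setminus\Omega)\cup F_-\cup F_+$, then*
$$
E\supseteq(-1,1)\times\big(-\infty,\;c\,\delta^{\frac{2}{1-2s}}\big].
$$

Given $\varepsilon_0>0$, we have $c\,\delta^{\frac2{1-2s}}\ge\delta^{\frac{2+\varepsilon_0}{1-2s}}$ whenever $\delta\le c^{(1-2s)/\varepsilon_0}$. Hence Theorem 1.1 contains Theorem 1.4 of [DSV17], the principal result of that paper. We do not address whether the exponent $\frac2{1-2s}$ is optimal.

The only earlier proof of the quantitative statement that we know is the original one, in Sections 5–8 of [DSV17]. It builds a subsolution that already has a jump. A corner is flattened by iterating small diffeomorphisms, and the result is glued to a power with exponent $\frac12+s+\varepsilon_0$, truncated and rescaled. Contact points on the walls then need a separate limiting argument.

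We use a continuous barrier instead. Set
$$\gamma:=\tfrac12+s .$$
It is classical that $x_+^\gamma$ solves the linearized equation on $(0,\infty)$. We observe that every positive multiple of it is a subsolution of the *nonlinear* equation on the whole half-line, including the part where the graph is steep (Lemma 3.1). The bumps therefore lift $E$ to a height of order $\delta d^\gamma$ at distance $d$ from a wall. This profile is nearly vertical at scales below $\delta^{1/(1-\gamma)}=\delta^{2/(1-2s)}$. At such a scale a disc can be pushed inside $E$ all the way to the wall, which produces the jump.

Several ingredients come from earlier work. Comparing with a power, and using the bumps to pay for its truncation, are ideas of [DSV17]. Closing a thin gap with a sliding disc is the idea of [DSV20, Proposition 3.1], and Lemma 2.2 adapts an argument of [DSV16, Section 3]. We prove directly the versions that we need. Our contribution is Lemma 3.1 and the remark that, with it, these steps suffice.

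### Two further kinds of stickiness

For completeness we also reprove the remaining results of [DSV17]. The first statement below combines Theorems 1.1 and 1.3 there, and the second is Theorem 1.2 there.

**Theorem 1.2.** *Let $E$ be $s$-minimal in $B_1\subset\mathbb R^n$. Then $E\cap B_1=\varnothing$ in each of the following cases:*

(i) *$E\setminus B_1=T_\delta:=(B_{1+\delta}\setminus B_1)\cap\{x_n<0\}$, with $\delta$ small in terms of $n$ and $s$;*

(ii) *$n=2$ and $E\setminus B_1=\{x_1>0,\ x_2>0\}\setminus B_1$, with $s$ small.*

**Theorem 1.3.** *There are $M_0,C_0,c_0>0$, depending only on $s$, with the following property. Let $M\ge M_0$ and $\ell:=M^{\frac{1+2s}{2+2s}}$. Let $E$ be $s$-minimal in $(-1,1)\times\mathbb R$, with exterior datum $\{x_1\le-1,\ x_2<-M\}\cup\{x_1\ge1,\ x_2<M\}$. Then the inclusions*
$$
[-1,1)\times[b\ell,M]\subseteq E^c,\qquad(-1,1]\times[-M,-b\ell]\subseteq E \tag{1.1}
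$$
*both hold for $b=C_0$, and both fail for $0\le b<c_0$.*

Section 2 recalls the Euler–Lagrange inequality, Section 3 constructs the barrier, and Section 4 proves Theorem 1.1. Section 5, which is not needed for the main result, proves Theorems 1.2 and 1.3. A classical integral identity is checked in the appendix.

## 2. Touching a minimal set from inside

This section collects the consequences of minimality that we need. We write
$$
\mu_p(A):=\int_A\frac{dy}{|y-p|^{n+2s}},\qquad
\mathcal K_S(p):=\lim_{r\to0}\int_{|y-p|>r}\frac{\chi_S(y)-\chi_{S^c}(y)}{|y-p|^{n+2s}}\,dy .
$$
If $S$ is a $C^2$ domain near $p\in\partial S$, then pairing $p+z$ with $p-z$ makes the second integral absolutely convergent. By scaling, $\mathcal K_D=-2\kappa\rho^{-2s}$ on the boundary of any ball $D$ of radius $\rho$, where $\kappa=\kappa(n,s)>0$.

Let $E$ be $s$-minimal in $\Omega$. We call $p\in\partial E$ *admissible for $E$* if $B_r(p)\setminus\Omega\subseteq E$, up to a null set, for some $r>0$. Every point of $\Omega\cap\partial E$ is admissible. At an admissible point, $E\cup A$ is a competitor for each $A\subseteq B_r(p)\setminus E$, so
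$$L(A,E)\le L(A,E^c\setminus A).$$
In the terminology of [CRS], this says that $E$ is a variational supersolution in $B_r(p)$.

Theorem 5.1 of [CRS] states that if such a supersolution contains an open ball with $p\in\partial E$ on its boundary, then
$$
\limsup_{r\to0}\int_{|y-p|>r}\frac{\chi_E(y)-\chi_{E^c}(y)}{|y-p|^{n+2s}}\,dy\le0. \tag{2.1}
$$

**Lemma 2.1.** *Let $p$ be admissible for $E$, and let $S\subseteq E$ be a $C^2$ domain near $p\in\partial S$. Then*
$$
\mathcal K_S(p)+2\mu_p(E\setminus S)\le0. \tag{2.2}
$$
*In particular, if $S=D$ is a ball of radius $\rho$, then*
$$
\mu_p(E\setminus D)\le\kappa\rho^{-2s}. \tag{2.3}
$$

*Proof.* Insert $\chi_E-\chi_{E^c}=\chi_S-\chi_{S^c}+2\chi_{E\setminus S}$ in (2.1) and use monotone convergence. ∎

We apply (2.3) to open balls that move continuously. If a ball starts inside $E$ and ends not contained in $E$, then at some position before the final one it lies in $E$ and has a point $p\in\partial E$ on its boundary. We call $p$ a *contact point*. Here is a first application.

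**Lemma 2.2.** *If $E$ is $s$-minimal in $\Omega=(-1,1)\times\mathbb R$ and contains $H\setminus\Omega$, then $E\supseteq H$.*

*Proof.* Fix $d\in(0,1)$. Slide a disc $D\subset\{x_2<-d\}$ of radius $R$ horizontally, starting far from $\Omega$. Any contact point $p$ lies in $\overline\Omega\cap\{x_2\le-d\}$ and is admissible.

The two discs $B_d(p\pm3e_1)$ lie in $H\setminus\Omega$, within distance $4$ of $p$. By convexity, $D$ contains at most one point of each pair $p\pm z$. Thus $\mu_p(E\setminus D)\ge4^{-3}\pi d^2$, which contradicts (2.3) if $R$ is large in terms of $d$.

So $E$ contains every disc of radius $R$ in $\{x_2<-d\}$, and hence all of $\{x_2<-d\}$. Now let $d\to0$. ∎

## 3. Construction of a barrier that behaves like $x^{\frac12+s}$

In this section we estimate the curvature of a power and of its truncation. Let $u:\mathbb R\to\mathbb R$ be continuous, and $C^2$ near $x$. Denote by $\mathcal K[u](x)$ the value of $\mathcal K_S$ at $(x,u(x))$ for the subgraph $S=\{x_2<u(x_1)\}$. Pairing opposite points and integrating in the vertical variable gives the standard formula (compare [BFV])
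$$
\mathcal K[u](x)=2\int_0^\infty\left[G\Big(\frac{u(x+t)-u(x)}t\Big)-G\Big(\frac{u(x)-u(x-t)}t\Big)\right]\frac{dt}{t^{1+2s}}, \tag{3.1}
$$
where $G(m):=\int_0^m(1+\tau^2)^{-1-s}\,d\tau$. The function $G$ is $1$-Lipschitz, and $G'$ is positive and decreasing on $[0,\infty)$.

We also need the classical identity
$$
\int_0^\infty\frac{(x+t)^\gamma+(x-t)_+^\gamma-2x^\gamma}{t^{2+2s}}\,dt=0\qquad\text{for }x>0, \tag{3.2}
$$
which is proved in the appendix.

**Lemma 3.1.** *Let $a>0$ and $u(x):=a\,x_+^\gamma$. Then $\mathcal K[u](x)\ge0$ for every $x>0$.*

*Proof.* Fix $x>0$ and consider the two slopes in (3.1),
$$
\alpha(t):=\frac{u(x+t)-u(x)}t,\qquad\beta(t):=\frac{u(x)-u(x-t)}t .
$$
Define $t_0$ by $u(x+t_0)=2u(x)$, so that $t_0=(2^{1/\gamma}-1)x>x$, and let $m:=\alpha(t_0)$.

Since $u$ is concave on $[0,\infty)$, the function $\alpha$ is decreasing, and $\alpha\le\beta$ for $t\le x$. For $t\ge x$, the difference $\alpha-\beta=(u(x+t)-2u(x))/t$ has the sign of $t-t_0$. Therefore
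$$
m\le\alpha\le\beta\quad\text{for }t\le t_0,\qquad\qquad0\le\beta\le\alpha\le m\quad\text{for }t\ge t_0 .
$$
As $G'$ decreases on $[0,\infty)$, in both cases
$$
G(\alpha)-G(\beta)\ge G'(m)\,(\alpha-\beta).
$$
The factor $G'(m)$ does not depend on $t$. Hence, by (3.1) and (3.2),
$$
\mathcal K[u](x)\ge2G'(m)\int_0^\infty\frac{u(x+t)+u(x-t)-2u(x)}{t^{2+2s}}\,dt=0. \qquad ∎
$$

Now fix a smooth function $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
$$w(x):=\zeta(x)\,x_+^\gamma .$$
Then $w$ is continuous, vanishes outside $(0,2)$, and satisfies $0\le w\le2$.

**Corollary 3.2.** *There is $C_1\ge1$, depending only on $s$, such that $\mathcal K[aw](x)\ge-C_1a$ for all $a>0$ and $x\in(0,2)$.*

*Proof.* If $x\ge\frac12$, then $|w(x+t)+w(x-t)-2w(x)|\le C\min\{t^2,1\}$. The claim follows from (3.1), because $G$ is $1$-Lipschitz.

If $x<\frac12$, the cutoff affects (3.1) only through the value at $x+t$, and only when $t>\frac12$. It changes that value by at most $a(2t)^\gamma$. So Lemma 3.1 gives
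$$
\mathcal K[aw](x)\ge-2a\int_{1/2}^\infty\frac{(2t)^\gamma}{t^{2+2s}}\,dt=-Ca. \qquad ∎
$$

## 4. Instability of the half-plane

We now prove the main result by sliding first the barrier and then a disc.

*Proof of Theorem 1.1.* By Lemma 2.2, $E\supseteq H$. Translate horizontally so that $\Omega=(0,2)\times\mathbb R$ and $F_+=(3,4)\times[0,\delta)$. The hypotheses are invariant under reflection across $\{x_1=1\}$. It is therefore enough to show that $E\supseteq(0,1]\times[0,h]$ with $h=c\,\delta^{2/(1-2s)}$.

**Step 1: lifting the barrier.** Let $a:=5^{-3}\delta/C_1$. We claim that
$$
\{x_2<a\,w(x_1)\}\subseteq E. \tag{4.1}
$$
If not, the function $aw(x_1)-x_2$ is positive somewhere on the closed set $\overline{E^c}\subseteq\{x_2\ge0\}$. This can happen only in the rectangle $(0,2)\times[0,2a)$. So the function attains its maximum $\tau>0$ over $\overline{E^c}$ at a point $p$ of that rectangle.

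The set $S:=\{x_2<aw(x_1)-\tau\}$ lies in $E$ and touches $\partial E$ at $p\in\Omega$. The bump $F_+$ has area $\delta$, is disjoint from $S$, and lies within distance $5$ of $p$. By (2.2) and Corollary 3.2,
$$
0\ge\mathcal K_S(p)+2\mu_p(F_+)\ge-C_1a+2\cdot5^{-3}\delta>0 .
$$
This contradiction proves (4.1).

**Step 2: pushing a disc to the wall.** Fix $\varepsilon\in(0,1)$, depending only on $s$, with $6^{-3}\varepsilon^{-2s}>\kappa$. Define
$$
\rho:=\Big(\frac{a\,\varepsilon^{2\gamma}}2\Big)^{\frac1{1-\gamma}},\qquad h:=\varepsilon\rho .
$$
Then $3\rho<1$, and $h=c\,\delta^{2/(1-2s)}$ with $c\in(0,1)$ depending only on $s$. Moreover $a(\varepsilon^2\rho)^\gamma=2\rho$, so (4.1) gives
$$
Q:=(\varepsilon^2\rho,1]\times(-\infty,2\rho)\subseteq E. \tag{4.2}
$$

Given $\eta\in[0,h]$, slide the disc $D:=B_\rho((t,\eta))$ from $t=2\rho$, where it lies in $Q$, to $t=\rho$. Suppose that there is a contact point $p$ for some $t>\rho$. Then $0<p_1<1$ and $p_2<2\rho$. In particular $p\in\Omega$. Since $p$ is not interior to $Q$, we have $p_1\le\varepsilon^2\rho\le h$. Consequently
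$$
(p_2-\eta)^2=\rho^2-(t-p_1)^2\le\rho^2-(1-\varepsilon^2)^2\rho^2\le2h^2,
$$
and so $|p|\le4h$.

The square $(-h,0)^2$ lies in $H\setminus D\subseteq E\setminus D$, within distance $6h$ of $p$. Hence
$$
\mu_p(E\setminus D)\ge\frac{h^2}{(6h)^{2+2s}}\ge6^{-3}\varepsilon^{-2s}\rho^{-2s}>\kappa\rho^{-2s},
$$
which contradicts (2.3).

Thus $B_\rho((\rho,\eta))\subseteq E$, and in particular $(0,2\rho)\times\{\eta\}\subseteq E$. Together with (4.2), this gives $(0,1]\times\{\eta\}\subseteq E$ for every $\eta\in[0,h]$. ∎

## 5. Two further kinds of stickiness

This section applies the tools of Section 2 to the other examples. The sliding strategy follows [DSV17]; for case (ii) of Theorem 1.2 see also [BLV].

*Proof of Theorem 1.2.* In both cases the datum misses a half-space $\Pi=\{x\cdot e>0\}$, with $|e|=1$. Suppose that $q\in E\cap B_1$. Move the center of a ball $D$ of radius $\frac12$ along segments from $2e$ to $0$, and then to $q/2$. The ball starts in $E^c$, and its closure stays in $B_1\cup\Pi$. So there is a contact point $p\in\overline{B_1}$ that is admissible for $E^c$, and (2.3) gives
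$$
\mu_p(E^c\setminus D)\le2^{2s}\kappa. \tag{5.1}
$$

In case (i), minimality gives, for $\delta\le1$,
$$
c\,|E\cap B_1|\le L(E\cap B_1,B_2^c)\le\operatorname{Per}_s(E,B_1)\le L(B_1,T_\delta).
$$
Since $L(B_1,B_1^c)<\infty$, it follows that $|E|\to0$ as $\delta\to0$. The ball $D$ contains at most one point of each pair $p\pm z$. Hence, for every $r>0$,
$$
\mu_p(E^c\setminus D)\ge\tfrac12\mu_0(B_r^c)-|E|\,r^{-n-2s}.
$$
Taking first $r$ and then $\delta$ small contradicts (5.1).

In case (ii), the set $E^c\setminus D$ contains three quadrants outside $B_2$. As $s\to0$,
$$
2s\,\mu_p(E^c\setminus D)\ge2s\cdot\frac{3\pi}2\int_2^\infty\frac{r\,dr}{(r+1)^{2+2s}}\longrightarrow\frac{3\pi}2 .
$$
On the other hand, comparing the unit disc with a tangent half-plane in polar coordinates gives $2s\kappa=\int_{-\pi/2}^{\pi/2}(2\cos\theta)^{-2s}\,d\theta\to\pi$. So (5.1) fails for small $s$. ∎

For the last proof, set
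$$N_p(A):=\mu_0\big(\{z:\ z_1>0,\ p+z\in A,\ p-z\in A\}\big).$$
By pairing opposite points, (2.1) implies
$$
N_p(E)\le N_p(E^c). \tag{5.2}
$$

*Proof of Theorem 1.3.* The set $-E^c$ is minimal with the same datum as $E$, so in each claim it suffices to treat the first inclusion in (1.1). We choose $C_0>3$ below, and take $M$ so large that $(C_0+3)\ell<M$. Note that $\ell M^{-1-2s}=\ell^{-1-2s}$.

Fix $\eta\in[C_0\ell,M]$ and consider
$$
P_t:=\{-4<x_1<t-(x_2-\eta)^2/\ell^2\},\qquad t\in[-1,1].
$$
We have $P_{-1}\subseteq E^c$, and the inclusion for $b=C_0$ follows once we show that $P_1\subseteq E^c$. If this fails, some $P_t\subseteq E^c$ with $t<1$ touches $\partial E$ at a point $p$ of its parabolic side. Here $-1\le p_1<1$ and $(C_0-3)\ell\le p_2\le2M$. This point is admissible for $E^c$, so $N_p(E^c)\le N_p(E)$.

For $z_1>2$, the points $p\pm z$ are never both in $E$, and they are both in $E^c$ when $|z_2-M|<p_2$. Integrating over $M<z_1<2M$ gives $N_p(E^c)\ge c\,p_2M^{-1-2s}$.

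If $0<z_1\le2$ and both points $p\pm z$ lie in $E$, then both lie outside $P_t$. This means that $|z_1+2(p_2-\eta)z_2/\ell^2|\le z_2^2/\ell^2$. Therefore
$$
N_p(E)\le\int_{\mathbb R}\frac{2\min\{1,z_2^2/\ell^2\}}{|z_2|^{2+2s}}\,dz_2=C\ell^{-1-2s}.
$$
It follows that $p_2\le C'\ell$, with $C'$ depending only on $s$. This is impossible if $C_0>C'+3$. So (1.1) holds for $b=C_0$.

Now suppose that the first inclusion in (1.1) holds for some $b\in[0,1]$. The point $p:=(1,b\ell)\in\partial E$ is admissible for $E$, and a ball in $E$ touches it from the right. Thus (5.2) applies.

By the second inclusion with $C_0$, both points $p\pm z$ lie in $E$ when $z\in(0,2)\times((C_0+1)\ell,(C_0+2)\ell)$. Hence $N_p(E)\ge c\,\ell^{-1-2s}$.

Lemma 2.2, translated vertically, gives $E\supseteq\{x_2<-M\}$. So if $z_1>0$ and both points $p\pm z$ lie in $E^c$, then $|z_2-M|\le b\ell$. Hence
$$N_p(E^c)\le Cb\,\ell M^{-1-2s}=Cb\,\ell^{-1-2s}.$$
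By (5.2), $b\ge c/C$, and we may take $c_0:=\min\{1,c/C\}$. ∎

## Appendix A. Proof of the identity (3.2)

Identity (3.2) expresses the well-known fact that $x_+^\gamma$ is $\gamma$-harmonic on the positive half-line (see for instance [BV]). Here is a direct verification.

By scaling we may take $x=1$. Note that $2+2s=1+2\gamma$. The numerator in (3.2) is $O(t^2)$ at $0$ and $O(t^\gamma)$ at infinity. Integrating by parts, we find that the integral equals
$$
\frac12\lim_{r\to0}\left(\int_r^\infty\frac{(1+t)^{\gamma-1}}{t^{2\gamma}}\,dt-\int_r^1\frac{(1-t)^{\gamma-1}}{t^{2\gamma}}\,dt\right).
$$
The substitution $t=\tau/(1+\tau)$ turns the second integral into $\int_{r/(1-r)}^\infty(1+\tau)^{\gamma-1}\tau^{-2\gamma}\,d\tau$. The difference of the two integrals is therefore $O(r^{2-2\gamma})$, which tends to $0$ because $\gamma<1$. ∎
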